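\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\XX}{\overline{X}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\tors}{\mathrm{tors}}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{kor}[thrm]{Corollary}
\theoremstyle{remark}
\newtheorem{bmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Elliptic functions and homological torsion]{Elliptic functions and the growth of homological torsion for congruence subgroups of Bianchi groups}
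\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pfaff's theorem on the exponential growth of torsion in the first homology of congruence subgroups of Bianchi groups. The free part of the homology is controlled by one explicit cocycle built from Jacobi elliptic functions. This doubles the growth rate in Pfaff's statement and avoids an incorrect step in the original argument.
\end{abstract}

\maketitle

\section{Introduction}

Consider a tower of cocompact congruence lattices $\Gamma_i\subset\SL_2(\C)$ whose injectivity radii tend to infinity and which preserve a $\Z$-lattice $L$ in $V(m):=\Sym^{2m}\C^2$, $m\geq1$. Bergeron and Venkatesh \cite{BV} proved that
\[
\lim_{i\to\infty}\frac{\log|H_1(\Gamma_i;L)|}{\vol(\Gamma_i\backslash\HH)}=\frac{2m(m+1)+\frac13}{\pi}.
\]
They compute a Reidemeister torsion and read off the order of $H_1$ from it, which is possible because the homology with coefficients in $V(m)$ vanishes. In the presence of cusps it no longer vanishes, and the Reidemeister torsion also measures the position of the integral homology inside the complex homology. The purpose of this paper is to control that position for Bianchi groups in an elementary way.

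Let $F=\Q(\sqrt{-D})$ be an imaginary quadratic field with ring of integers $\OO$, and put $\Gamma_D:=\SL_2(\OO)$. We write $\Gamma(\fa)$ for the principal congruence subgroup of level $\fa$, and $\kappa(\Gamma)$ for the number of cusps of $\Gamma$. By an \emph{arithmetic lattice} in $V(m)$ we mean a finitely generated $\Gamma_D$-stable $\OO$-submodule of $\Sym^{2m}F^2$ of full rank. The standard example is $L(m):=\Sym^{2m}\OO^2$. Its $\Z$-dual $L^*(m)$ is another, by means of the trace of the invariant bilinear form. We prove the following theorem.

\begin{thrm}\label{main}
Let $\Gamma_0$ be a torsion-free congruence subgroup of $\Gamma_D$ and put $X_0:=\Gamma_0\backslash\HH$. Let $\Gamma_i\subset\Gamma_0$ be congruence subgroups such that
\begin{equation}\label{hyp}
\lim_{i\to\infty}\frac{\kappa(\Gamma_i)\log[\Gamma_D:\Gamma_i]}{[\Gamma_D:\Gamma_i]}=0.
\end{equation}
Then every arithmetic lattice $L$ in $V(m)$, $m\geq3$, satisfies
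\begin{equation}\label{bound}
\liminf_{i\to\infty}\frac{\log|H_1(\Gamma_i;L)_{\tors}|}{[\Gamma_0:\Gamma_i]}\geq\frac{2m(m+1)-12}{\pi}\vol(X_0).
\end{equation}
\end{thrm}

Pfaff's theorem \cite[Theorem 1.1]{Pf} is the inequality \eqref{bound}, under the same hypotheses, for the module $L(m)\oplus L^*(m)$. Theorem \ref{main} gives it for each of the two summands, and hence gives Pfaff's statement with twice the constant. For principal congruence subgroups we obtain the following.

\begin{kor}\label{cor}
Let $\fa_1\supset\fa_2\supset\cdots$ be non-zero ideals of $\OO$ whose norms tend to infinity. Then for $m$ and $L$ as above,
\[
\liminf_{i\to\infty}\frac{\log|H_1(\Gamma(\fa_i);L)_{\tors}|}{\vol(\Gamma(\fa_i)\backslash\HH)}\geq\frac{2m(m+1)-12}{\pi}.
\]
\end{kor}

Let us outline the proof. As in \cite{Pf}, the volume enters through a formula of Menal-Ferrer and Porti for a quotient of two Reidemeister torsions. These are taken with respect to homology classes carried by the cusps. The real problem is to bound the index $I_1$ of the span of these classes in the free part of $H_1(\Gamma;L)$. For this it suffices to exhibit enough integral cocycles whose values on the cusp classes are small. We write such cocycles down. They are derivatives at division points of a finite sum of products of two elliptic functions. Both the cocycle relation and the values at the cusps follow from Liouville's theorem.

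This replaces the main part of \cite{Pf}, where $I_1$ is estimated by symmetrizing the lattice, choosing short cycles in the cusps and comparing an index with the unknown torsion itself, at the cost of a factor $2$. That argument also relies on an assertion about the boundary tori which is not correct; see Remark \ref{gap}. Besides the theorem of Menal-Ferrer and Porti and textbook material, we quote only two general properties of congruence subgroups, stated at the start of section \ref{secRT}. The proof needs no Eisenstein series, intertwining operators or analytic torsion of non-compact manifolds.

The paper is arranged as follows. Section \ref{secRT} treats the growth of the Reidemeister torsion, and section \ref{secint} relates it to integral homology. Both follow \cite{Pf} in outline. The cocycle is constructed in section \ref{seccoc}. In section \ref{secproof} we deduce Theorem \ref{main} and Corollary \ref{cor}.

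We close the introduction with the most closely related work. M\"uller and Rochon \cite{MR} give the rate $(m(m+1)+\frac16)/\pi$ for $L(m)$, for all $m\geq1$, along certain cusp-uniform sequences. They use regularized analytic torsion and a Cheeger--M\"uller theorem for cusps. Raimbault \cite{Ra} proved the upper bound $(2m(m+1)+\frac13)/\pi$ for cusp-uniform sequences, so the term $2m(m+1)$ in \eqref{bound} is optimal. He also identified the integrality of Eisenstein classes as the obstacle to a matching lower bound. For fixed level and growing $m$, Pfaff and Raimbault \cite{PR} bound denominators of constant terms by Damerell's theorem.

Our cocycle is a variant, smoothed by a quadratic character, of the cocycle of Sczech \cite{Sc}. Branchereau \cite{Br} used Sczech's cocycle to bound Eisenstein denominators in level one with trivial coefficients. Cocycles with values in meromorphic functions on a power of an elliptic curve appear in \cite{BCG}, and the idea of determining such a cocycle by its residues appears in \cite{SV}. A general theory of integral classes of this kind is due to Kings and Sprang \cite{KS}; see \cite{Du} for the Bianchi case. We prove everything that we need about the cocycle directly.

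\section{The normalized Reidemeister torsion of congruence coverings}\label{secRT}

From now on $C$ denotes a positive integer which depends only on $F$, $m$ and $L$, and which may change from one occurrence to the next. We use two known properties of congruence subgroups $\Gamma\subset\Gamma_D$.
\begin{enumerate}
\item[(A)] One has $\Gamma\supset\Gamma(N)$ for some positive integer $N\leq C[\Gamma_D:\Gamma]^C$. See \cite{Lu} or \cite[Lemma 2.1]{Ra}.
\item[(B)] For a fixed non-central $\gamma\in\Gamma_D$, the proportion of points of $\Gamma_D/\Gamma$ fixed by $\gamma$ tends to $0$ as $[\Gamma_D:\Gamma]\to\infty$. See \cite[sections 1 and 5]{FL}.
\end{enumerate}

Let $\Gamma\subset\Gamma_D$ be torsion-free and contain $\Gamma(N)$. We always take $N$ divisible by $6$. The manifold $X:=\Gamma\backslash\HH$ is the interior of a compact manifold $\XX$ bounded by tori $T_1,\dots,T_\kappa$, where $\kappa=\kappa(\Gamma)$. Fix once and for all a finite set $W\subset\OO^2\setminus\{0\}$ representing the $\Gamma_D$-orbits in $\mathbb{P}^1(F)$. We represent the cusp belonging to $T_j$ by a vector $w_j\in\Gamma_DW$. The group $\pi_1(T_j)$ fixes $w_j$ up to sign, so it fixes $w_j^{2m}\in L(m)$.

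Write $[z,z']:=\det(z,z')$ for $z,z'\in\C^2$. For $w\in\Gamma_DW$ the transvection
\[
u_w(z):=z+N[w,z]\,w
\]
lies in $\Gamma(N)$ and fixes $w$. We therefore have classes
\[
\xi_w:=[u_w]\otimes w^{2m}\in H_1(\Gamma;L(m)),\qquad \eta_j:=[T_j]\otimes w_j^{2m}\in H_2(\Gamma;L(m)).
\]
Reidemeister torsions are taken in absolute value. Our convention is that a rationally acyclic complex of free $\Z$-modules has torsion $\prod_q|H_q|^{(-1)^q}$.

\begin{thrm}[Menal-Ferrer and Porti \cite{MP}]\label{MFP}
For $m\geq1$ the classes $\xi_{w_1},\dots,\xi_{w_\kappa}$ form a basis of $H_1(X;V(m))$, the classes $\eta_1,\dots,\eta_\kappa$ form a basis of $H_2(X;V(m))$, and the other homology groups vanish. Let $\tau_X(m)$ be the Reidemeister torsion with respect to these bases. Then for $m\geq3$,
\[
\log\frac{\tau_X(m)}{\tau_X(2)}=-\frac{m(m+1)-6}{\pi}\vol(X)+\sum_{r=3}^m\sum_{c}\log\bigl|1-e^{-r\lambda(c)}\bigr|.
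\]
Here $c$ runs over the oriented prime closed geodesics of $X$, and $\lambda(c)$ is the complex length.
\end{thrm}

In the numbering quoted in \cite{Pf}, these statements are Proposition 2.10 and Theorem 5.8 of \cite{MP}.

\begin{prop}\label{limit}
Let $\Gamma_i$ be as in Theorem \ref{main} and put $X_i:=\Gamma_i\backslash\HH$. Then for $m\geq3$,
\[
\lim_{i\to\infty}\frac{1}{[\Gamma_0:\Gamma_i]}\log\frac{\tau_{X_i}(2)}{\tau_{X_i}(m)}=\frac{m(m+1)-6}{\pi}\vol(X_0).
\]
\end{prop}

\begin{proof}
Expand the logarithms in Theorem \ref{MFP}. Each of the sums over $c$ is then bounded in absolute value by $\sum e^{-3\ell(\gamma)}$, taken over the loxodromic conjugacy classes of $\Gamma_i$, where $\ell$ is the translation length. For $\gamma\in\Gamma_0$ let $\nu_i(\gamma)$ be the number of its fixed points in $\Gamma_0/\Gamma_i$. The $\Gamma_0$-class of $\gamma$ contains at most $\nu_i(\gamma)$ classes of $\Gamma_i$. After division by $[\Gamma_0:\Gamma_i]$, our bound is therefore at most
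\[
\sum_{[\gamma]}\frac{\nu_i(\gamma)}{[\Gamma_0:\Gamma_i]}\,e^{-3\ell(\gamma)},
\]
summed over the loxodromic classes of $\Gamma_0$. The index tends to infinity by \eqref{hyp}, so each term tends to $0$ by (B). Since $X_0$ has $O(e^{2R})$ closed geodesics of length at most $R$, dominated convergence applies.
\end{proof}

\section{Reidemeister torsion and integral homology}\label{secint}

Let $\Gamma\supset\Gamma(N)$ be as before and let $L$ be an arithmetic lattice in $V(m)$, $m\geq1$. After scaling we may assume that $L\supset L(m)$. The group $H_2(\Gamma;L)$ is torsion-free, because $X$ has the homotopy type of a $2$-complex. Put
\[
I_1:=\Bigl[H_1(\Gamma;L)/\tors:\sum_j\OO\xi_{w_j}\Bigr],\qquad I_2:=\Bigl[H_2(\Gamma;L):\sum_j\OO\eta_j\Bigr].
\]
Both indices are finite by Theorem \ref{MFP}.

\begin{lem}\label{formula}
The torsion is given by
\[
\tau_X(m)^{-2}=\frac{|H_1(\Gamma;L)_{\tors}|\cdot I_1}{|H_0(\Gamma;L)|\cdot I_2}.
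\]
\end{lem}

\begin{proof}
Consider a finite complex of free $\Z$-modules with free subgroups $M_q\subset H_q$ of finite index. Its torsion with respect to $\Z$-bases of the chain groups and of the $M_q$ is $\prod_q|H_q/M_q|^{(-1)^q}$; compare \cite[section 2.2]{BV}. Apply this to $C_*(\XX;L)$, with $M_0=0$ and with the two $\OO$-spans above. The result is $\tau_X(m)^2$, since the real determinant of a complex linear map is the squared modulus of its complex determinant. The change to $\Z$-bases contributes nothing: the covolumes of $L$ in $V(m)$ and of $\OO$ in $\C$ enter with the exponents $\chi(\XX)=0$ and $\kappa-\kappa=0$.
\end{proof}

\begin{lem}\label{easy}
One has $|H_0(\Gamma;L)|\cdot I_2\leq N^{C\kappa}$.
\end{lem}

\begin{proof}
Let $E_\pm$ be the two standard nilpotent elements of $\mathfrak{sl}_2$, acting on $V(m)$. The operators $u_\pm=\exp(NE_\pm)$ come from $\Gamma$, and the logarithm series shows that $(2m)!\,NE_\pm\in(u_\pm-1)\Z[u_\pm]$. Hence $H_0(\Gamma;L)$ is a quotient of $L/(2m)!\,N(E_+L+E_-L)$. As $E_+L+E_-L$ has full rank, we get $|H_0(\Gamma;L)|\leq N^C$. The same holds for the dual lattice $L^*$.

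The cokernel of $H_2(\partial\XX;L)\to H_2(\XX;L)$ is finite, so it embeds into
\[
H_2(\XX,\partial\XX;L)_{\tors}\cong H^1(\XX;L)_{\tors}\cong H_0(\Gamma;L^*).
\]
Here we used Poincar\'e duality and universal coefficients. Finally, the index of $\OO\eta_j$ in $H_2(T_j;L)$ equals that of $\OO w_j^{2m}$ in $L\cap Fw_j^{2m}$. It depends only on the $\Gamma_D$-orbit of $w_j$, so it is at most $C$.
\end{proof}

\section{An elliptic cocycle for congruence subgroups of Bianchi groups}\label{seccoc}

In this section $m\geq3$, $n:=2m$ and $k:=n+2$. We regard the $\xi_w$ as homology classes of $\Gamma(N)$. The following proposition is the key to the estimate of $I_1$.

\begin{prop}\label{key}
There is a set of linear forms $\varphi\colon H_1(\Gamma(N);V(m))\to\C$ with the following properties.
\begin{enumerate}
\item[(a)] The values of $CN^C\varphi$ on $H_1(\Gamma(N);L)$ are algebraic integers.
\item[(b)] For $w\in\Gamma_DW$, all conjugates of $\varphi(\xi_w)$ have modulus at most $N^C$.
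\item[(c)] No non-zero class is annihilated by all the $\varphi$.
\end{enumerate}
\end{prop}

We begin with some classical facts. Let $\fb\subset\C$ be a lattice with Weierstrass function $\wp_\fb$ and invariants $g_2,g_3$, and let $\chi\colon\fb\to\{\pm1\}$ be a non-trivial character. There is exactly one meromorphic function $f$ with $f(s+b)=\chi(b)f(s)$ for $b\in\fb$ which is holomorphic off $\fb$ and has a simple pole of residue $1$ at $0$. We call it the \emph{Jacobi function} of $(\fb,\chi)$. For a suitable numbering of the roots $\epsilon_j$ of $4t^3-g_2t-g_3$ it satisfies
\begin{equation}\label{jacobi}
f^2=\wp_\fb-\epsilon_1,\qquad (f')^2=(\wp_\fb-\epsilon_2)(\wp_\fb-\epsilon_3).
\end{equation}

\begin{lem}\label{values}
There is a number $\Omega\in\C^\times$, depending only on $F$, with the following property. Let $\fb$ be a fractional ideal, $f$ one of its Jacobi functions, and $a\geq0$. Then there is a positive integer $B$ such that for all integers $M\geq2$ and all $s\in M^{-1}\fb\setminus\fb$ the numbers
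\[
\Omega^{-a-2}\wp_\fb^{(a)}(s)\qquad\text{and}\qquad\Omega^{-a-1}f^{(a)}(s)
\]
become algebraic integers after multiplication by $BM^B$, and all their conjugates have modulus at most $M^B$.
\end{lem}

\begin{proof}
Since $j(\OO)$ is algebraic, we can choose $\Omega$ such that $\Omega\OO$ has algebraic invariants $g_2,g_3$. By isogeny, so does every commensurable lattice $\Omega\fb$. The numbers in question are the values at $\Omega s$ of the functions $\wp^{(a)}$ and $f^{(a)}$ belonging to $\Omega\fb$.

Now $\wp(\Omega s)$ is a root of the squared $M$-division polynomial, which has coefficients in $\Z[g_2/4,g_3/4]$ and leading coefficient $M^2$ \cite[Exercise 3.7]{Si}. A fixed rational rescaling of the lattice makes $g_2/4$ and $g_3/4$ integral, so $BM^2\wp(\Omega s)$ is integral. The conjugates of $\wp(\Omega s)$ are values at non-zero $M$-division points of the $\wp$-functions of the finitely many conjugate curves. They are thus $O(M^2)$.

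The asserted property is preserved by square roots and by fixed polynomials with algebraic coefficients. By \eqref{jacobi} it passes to $f$ and $f'$, and all derivatives of $f$ and $\wp$ are such polynomials in $f$ and $f'$.
\end{proof}

We now construct the cocycle. Fix representatives $\fa$ of the ideal classes of $F$. Let $\Lambda=\fa\oplus\fa$ for one of them, and let $\psi\colon\Lambda\to\{\pm1\}$ be a non-trivial character. There are finitely many pairs $(\Lambda,\psi)$, and each is preserved by $\Gamma(2)$. For $e\in F^2\setminus\{0\}$ put $\fb_e:=\{b\in F: be\in\Lambda\}$. We call $e$ \emph{good} if the character $b\mapsto\psi(be)$ of $\fb_e$ is non-trivial, and then we write $f_e$ for its Jacobi function.

For linearly independent good vectors $e,e'$, define coordinates on $\C^2$ by $z=s(z)e+s'(z)e'$ and put
\begin{equation}\label{defS}
S_{e,e'}(z):=\frac{1}{[e,e']}\sum_{v\in\Lambda/(\fb_ee+\fb_{e'}e')}\psi(v)\,f_e\bigl(s(z-v)\bigr)\,f_{e'}\bigl(s'(z-v)\bigr).
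\end{equation}
The sum is finite, and its terms do not depend on the representatives $v$. For proportional $e,e'$ put $S_{e,e'}:=0$. Since $f_{ae}(s)=af_e(as)$, the function $S_{e,e'}$ depends only on the lines $Fe$ and $Fe'$. The definition gives, for $v\in\Lambda$ and $\gamma\in\Gamma(2)$,
\begin{equation}\label{sym}
S_{e',e}=-S_{e,e'},\qquad S_{e,e'}(z+v)=\psi(v)S_{e,e'}(z),\qquad S_{\gamma e,\gamma e'}(\gamma z)=S_{e,e'}(z).
\end{equation}
For independent $e,e'$ the poles of $S_{e,e'}$ are simple and lie along the two locally finite families of lines $\Lambda+\C e$ and $\Lambda+\C e'$. Only the term $v=0$ has a pole along $\C e$, and therefore
\begin{equation}\label{res}
\bigl([e,z]\,S_{e,e'}(z)\bigr)\big|_{z=se}=f_e(s).
\end{equation}
The point is that the right-hand side does not depend on $e'$.

\begin{lem}\label{three}
For good vectors $e,e',e''$ one has $S_{e,e'}+S_{e',e''}+S_{e'',e}=0$.
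\end{lem}

\begin{proof}
If two of the vectors are proportional, this is antisymmetry. Otherwise all poles of the sum cancel by \eqref{sym} and \eqref{res}. The sum is thus holomorphic on $\C^2$ and $2\Lambda$-periodic, hence constant. The constant is $0$ because $\psi\neq1$.
\end{proof}

Call a point $x\in\frac2N\Lambda$ \emph{admissible} if its order modulo $\Lambda$ is divisible by $3$. Given $\psi$ and an admissible $x$, we choose a good vector $e\in\{(1,0),(0,1),(1,1)\}$ such that the orbit $\Gamma(6)x$ does not meet $\Lambda+\C e$. To see that this is possible, take an integer multiple $x_0$ of $x$ which has order $3$ modulo $\Lambda$. It is fixed modulo $\Lambda$ by $\Gamma(6)$, so it suffices to have $x_0\notin\Lambda+\C e$. Any two of the three vectors form a basis of $\OO^2$. Hence at most one of them violates this condition, and at most one is not good.

For $\gamma\in\Gamma(6)$ put $\Phi_\gamma:=S_{e,\gamma e}$. This function is holomorphic at all points of $\Gamma(6)x$. We let $P\in V(m)$ act on functions as a differential operator with constant coefficients, so that $w^n$ is the $n$-th derivative in the direction $w$. Lemma \ref{three} and \eqref{sym} give $\Phi_{\gamma\delta}=\Phi_\gamma+\Phi_\delta\circ\gamma^{-1}$, and hence
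\begin{equation}\label{cocycle}
(P\Phi_{\gamma\delta})(x')=(P\Phi_\gamma)(x')+\bigl((\gamma^{-1}P)\Phi_\delta\bigr)(\gamma^{-1}x'),\qquad x'\in\Gamma(6)x.
\end{equation}
The group $\Gamma(N)$ fixes $x$ modulo $2\Lambda$. On this group, \eqref{cocycle} for $x'=x$ is therefore the cocycle relation, and
\[
\varphi_{\psi,x}\bigl([\gamma]\otimes P\bigr):=\Omega^{-k}(P\Phi_\gamma)(x)
\]
defines a linear form on $H_1(\Gamma(N);V(m))$. Its values on the cusp classes are as follows.

\begin{lem}\label{cusp}
For $w\in\Gamma_DW$ one has
\[
\varphi_{\psi,x}(\xi_w)=(n+1)!\,N\,\Omega^{-k}\sum_{s\in F,\ x+sw\in\Lambda}\psi(x+sw)\,s^{-k}.
\]
\end{lem}

\begin{proof}
Put $\gamma:=u_w$. If $w\in Fe$, then $\Phi_\gamma=0$ and the sum is empty. Otherwise $h(s):=\Phi_\gamma(x+sw)$ is an elliptic function for the lattice $2\fb_w$, and we determine its principal parts.

Every point $p$ of the line $x+\C w$ satisfies $\gamma p\equiv p$ modulo $2\Lambda$. So $p$ lies on $\Lambda+\C\gamma e$ if and only if it lies on $\Lambda+\C e$, and poles can occur only at points $p=v+re$ with $v\in\Lambda$, $r\in\C$. At such a point put
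\[
\sigma(z):=\frac{[w,z]}{[w,e]},\qquad G(z):=\psi(v)\frac{f_e(r+\sigma(z))}{[e,z]}.
\]
By \eqref{res}, the functions $\Phi_\gamma(p+z)$ and $G(z)$ have the same polar part along $\C e$. Since $\Phi_\gamma(p+z)=-S_{e,\gamma^{-1}e}(p+\gamma^{-1}z)$, the polar part along $\C\gamma e$ is likewise that of $-G(\gamma^{-1}z)$. Now $\sigma(\gamma^{-1}z)=\sigma(z)$ and $[e,\gamma^{-1}z]=[e,z]+N[e,w]^2\sigma(z)$, so that
\[
G(z)-G(\gamma^{-1}z)=N\psi(v)\cdot\sigma(z)f_e(r+\sigma(z))\cdot\frac{[e,w]^2}{[e,z]\,[e,\gamma^{-1}z]}.
\]
The middle factor is holomorphic at $z=0$. Thus this expression has no further poles near $0$, and it differs there from $\Phi_\gamma(p+z)$ by a holomorphic function. On the line $z=sw$ we have $\sigma=0$, and the expression equals $N\psi(v)\operatorname{Res}_r(f_e)\,s^{-2}$. This is $N\psi(p)s^{-2}$ if $p\in\Lambda$, and $0$ otherwise. By Liouville's theorem,
\begin{equation}\label{wp}
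h(s)=\text{const}+N\sum_{s_0}\psi(x+s_0w)\,\wp_{2\fb_w}(s-s_0),
\end{equation}
where $s_0$ runs modulo $2\fb_w$ over the solutions of $x+s_0w\in\Lambda$. Differentiating $n$ times at $s=0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We take the forms $\varphi_{\psi,x}$ for all $\Lambda$, all $\psi$ and all admissible $x$.

(a) Fix a finite symmetric generating set of $\Gamma(6)$ and a $\Z$-basis of $L$. By \eqref{cocycle}, each number $(P\Phi_\gamma)(x)$ with $P\in L$ is an integral combination of numbers $(P'\Phi_\delta)(x')$, where $P'$ is a basis vector, $\delta$ is a generator and $x'\in\Gamma(6)x$. The functions $P'\Phi_\delta$ belong to a finite list which does not depend on $N$. By \eqref{defS}, their values at $x'$ are fixed $F$-linear combinations of products $f_e^{(a)}(s)f_{\delta e}^{(n-a)}(s')$, in which $s$ and $s'$ are non-zero $CN$-division points. Now apply Lemma \ref{values}.

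(b) The sum in \eqref{wp} has at most four terms, and each $s_0$ is a non-zero $N$-division point of $2\fb_w$. Since $\fb_{gw}=\fb_w$ for $g\in\Gamma_D$, only finitely many lattices occur. So Lemma \ref{values} applies again.

(c) Let $w_j$ represent the cusps of $\Gamma(N)$. By Theorem \ref{MFP}, a class annihilated by all the forms can be written as $\sum_j\alpha_j\xi_{w_j}$. An element of $\Gamma(N)$ which preserves a line in $F^2$ fixes it pointwise, because its eigenvalue is a unit congruent to $1$ modulo $N$. Hence the vectors $sw_j$, $s\in F^\times$, form a set of representatives for the $\Gamma(N)$-orbits in $F^2\setminus\{0\}$. Define a $\Gamma(N)$-invariant function on $F^2\setminus\{0\}$ by $\alpha(sw_j):=\alpha_js^{-k}$. We must show that $\alpha=0$.

For admissible $y$ consider the absolutely convergent sum
\[
A(y):=\sum_{v\in\Gamma(N)\backslash(y+2\Lambda)}\alpha(v).
\]
Lemma \ref{cusp} for $x=-y$ gives $\sum_{p\in\Lambda/2\Lambda}\psi(p)A(y+p)=0$ for all $\psi\neq1$. So $A(y+p)$ does not depend on $p\in\Lambda$, and
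\[
16A(y)=\sum_{v\in\Gamma(N)\backslash(y+\Lambda)}\alpha(v)=2^kA(2y).
\]
The set of admissible points is stable under doubling and finite modulo $2\Lambda$. As $k>4$, it follows that $A=0$.

We finish by finding a sum $A(y)$ with a dominant term. Let $\fc(v)$ be the fractional ideal generated by the coordinates of $v$. The quantity $|\alpha(v)|\Nm\fc(v)^{k/2}$ depends only on the cusp defined by $v$, so it attains its maximum at some $y$. Rescale $y$ so that $\fc(y)=\frac2N\fa$ for one of our representatives $\fa$, and take $\Lambda=\fa\oplus\fa$. Then $y$ has order $N/2$ modulo $\Lambda$ and is admissible. Each $v\in y+2\Lambda$ is congruent to $y$ modulo $N\fc(y)$. Hence $\fc(v)=\fd\,\fc(y)$ with an integral ideal $\fd$ prime to $N$, and $|\alpha(v)|\leq|\alpha(y)|\Nm\fd^{-k/2}$.

The ideal $\fd$ determines the orbit of $v$. Indeed, if $v,v'\in y+2\Lambda$ have the same ideal $\fc$, then $v-v'$ has coordinates in $\fc\cap N\fc(y)=N\fc$. Choose vectors $q,q''$ with coordinates in $\fc^{-1}$ and $[v,q]=[v',q'']=1$, and put $q':=q+[v-v',q]\,q''$. Then $[v',q']=1$ and $q'\equiv q$ modulo $N\fc^{-1}$. So the linear map taking $(v,q)$ to $(v',q')$ lies in $\Gamma(N)$. We conclude that
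\[
0=|A(y)|\geq|\alpha(y)|\Bigl(1-\sum_{\fd\neq\OO}\Nm\fd^{-k/2}\Bigr)=|\alpha(y)|\bigl(2-\zeta_F(m+1)\bigr).
\]
Since $\zeta_F(m+1)\leq\zeta(4)^2<2$, this forces $\alpha(y)=0$, and so $\alpha=0$.
\end{proof}

\section{Proof of the theorem and its corollary}\label{secproof}

We return to a torsion-free group $\Gamma\supset\Gamma(N)$ with $\kappa$ cusps.

\begin{prop}\label{index}
For $m\geq3$ one has $I_1\leq N^{C\kappa}$.
\end{prop}

\begin{proof}
The transfer $t\colon H_1(\Gamma;V(m))\to H_1(\Gamma(N);V(m))$ is injective and preserves integral classes. It sends $\xi_w$ to $\sum_{g\in\Gamma/\Gamma(N)}\xi_{gw}$, a sum of at most $N^6$ terms. By Proposition \ref{key} we can therefore choose forms $\varphi_1,\dots,\varphi_\kappa$, each of the shape $CN^C\varphi\circ t$, whose values on $H:=H_1(\Gamma;L)/\tors$ are algebraic integers and for which
\[
\Delta:=\det\bigl(\varphi_l(\xi_{w_j})\bigr)_{l,j}\neq0.
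\]
All conjugates of the entries have modulus at most $N^C$, and $\kappa\leq|W|N^6$. So all conjugates of $\Delta$ have modulus at most $N^{C\kappa}$.

Let $K\supset F$ be a number field containing the values of the $\varphi_l$ on $H$. These forms embed $H\otimes_\OO\OO_K$ into $\OO_K^\kappa$. The $\OO_K$-span of the $\xi_{w_j}$ has index $I_1^{[K:F]}$ in the first module and index $|\Nm_{K/\Q}\Delta|$ in the second. Hence $I_1^{[K:F]}\leq N^{2C\kappa[K:F]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{formula} and Proposition \ref{index}, applied to $L$, give
\[
|H_1(\Gamma;L)_{\tors}|\geq\tau_X(m)^{-2}N^{-C\kappa}.
\]
Lemmas \ref{formula} and \ref{easy}, applied to $L(2)$, give $\tau_X(2)^{-2}\geq N^{-C\kappa}$. Together they yield
\[
\log|H_1(\Gamma;L)_{\tors}|\geq2\log\frac{\tau_X(2)}{\tau_X(m)}-C\kappa\log N.
\]
Take $\Gamma=\Gamma_i$, and let $N$ be six times the integer provided by (A). The last term is then $o([\Gamma_0:\Gamma_i])$ by \eqref{hyp}, and Proposition \ref{limit} gives \eqref{bound}.
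\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The groups $\Gamma(\fa_i)$ are torsion-free for large $i$, and we take one of these as $\Gamma_0$. The unipotent elements of $\Gamma(\fa)$ fixing $w\in F^2\setminus\{0\}$ are the maps $z\mapsto z+b[w,z]w$ with $b\in\fa\,\fc(w)^{-2}$. The stabilizer of any cusp in $\Gamma(\fa)$ thus has index at least $\Nm\fa$ in its stabilizer in $\Gamma_D$. Hence $\kappa(\Gamma(\fa))\leq|W|\,[\Gamma_D:\Gamma(\fa)]/\Nm\fa$. Since $[\Gamma_D:\Gamma(\fa)]\leq(\Nm\fa)^3$, condition \eqref{hyp} holds.
\end{proof}

\begin{bmrk}\label{gap}
We explain why two steps of \cite{Pf} could not be retained. The proofs above do not depend on this remark. First, \cite{Pf} uses that the length of the shortest closed geodesic tends to infinity with the index. This can fail, for instance for Hecke subgroups, which is why we use (B).

Second, the bound for $I_1$ there rests on \cite[Lemma 5.3]{Pf}. Its proof takes the image of $H_1(T_j;V(m))$ in $H_1(X;V(m))$ to be the line $\C\xi_{w_j}$. This is false for the torus $T$ at the cusp $\infty$ of $\Gamma(N)$ when $N$ is large. To see it, use upper half-space coordinates $(z,y)$ and put $p(z):=(z,1)^n\in V(m)$ and $\omega:=p(z)\,dz$. The pull-back of $\omega$ under an element of $\Gamma_D$ with lower row $(c,d)$, $c\neq0$, is
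\[
\omega_{c,d}=(c\zeta+d)^{-k}p(\zeta)\,d\zeta,\qquad\zeta:=z+y^2/\overline{(z+d/c)}.
\]
For $m\geq3$ the sum $E$ of these forms over the coprime pairs $(c,d)\equiv(1,0)$ modulo $N$ converges to a closed $\Gamma(N)$-invariant form. Its invariant pairing with $(1,0)^n$ has the periodic primitive $\sum(c\zeta+d)^{1-k}/(c(1-k))$, so $E$ vanishes on $\xi_{(1,0)}$. On the other hand, $\langle p(\zeta),p(z)\rangle=(\zeta-z)^n$, and unfolding on the horosphere $y=1$ gives
\[
\int_T\langle E\wedge\omega\rangle=\int_\C\frac{du\wedge d\bar u}{(1+|u|^2)^{k}}\cdot\sum_{c\equiv1\ (N)}\frac{|(\OO/c)^\times|}{c^{k}}.
\]
The last sum tends to $1$ as $N\to\infty$. So $E$ does not vanish on the image of $H_1(T;V(m))$, which is therefore larger than $\C\xi_{(1,0)}$. Expressing the remaining boundary classes in the basis $\xi_{w_j}$ introduces denominators that \cite{Pf} does not account for. Proposition \ref{index} bounds these as well.
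\end{bmrk}

\end{document}
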